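\documentclass[a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{COR}[THM]{Corollary}
\theoremstyle{definition}
\newtheorem{EX}[THM]{Example}

\newcommand{\join}{\lor}
\newcommand{\meet}{\land}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\smallsetminus}
\newcommand{\dn}{{\downarrow}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

\title{Efficient trees of tangles with optimal degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the tree-of-tangles theorem for robust regular profiles of mixed orders holds with best possible node degrees. In every finite submodular universe, a single tree distinguishes the profiles efficiently and gives each of them the least degree it has in any tree of tangles, efficient or not. All other nodes have degree three. This sharpens a degree bound of Elbracht, Kneip and Teegen and extends it beyond profiles of one order. For the tangles of a graph, the tree can be chosen so that, for every~$k$, its separations of order less than~$k$ form an efficient tree of tangles whose inessential nodes still have degree three.
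\end{abstract}

\section{Introduction}

Robertson and Seymour~\cite{GMX} introduced tangles to describe the highly connected regions of a graph by the way they orient its separations of low order. Their tree-of-tangles theorem says that these regions can be told apart by nested separations, and so are arranged like the nodes of a tree. The theorem extends from tangles in graphs to profiles in abstract universes of separations~\cite{ASS,DHL}. Throughout this paper universes are finite, profiles are regular, and $\cP$ is non-empty.

\begin{THM}[{\cite[Theorem 3.6]{DHL}, \cite[Theorem 5.1]{EKT}}]\label{thm:tot}
Let $\cP$ be a set of pairwise distinguishable profiles in a submodular universe. If they are all robust, or all have the same order, then some nested set of separations distinguishes $\cP$ efficiently.
\end{THM}

Here `efficiently' means that every two profiles are distinguished by a separation of the least possible order.

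Theorem~\ref{thm:tot} says nothing about the shape of the tree. A node is \emph{home} to a profile $P$ if $P$ orients the separations on all its incident edges towards it. In a \emph{tree of tangles} for $\cP$ every $P\in\cP$ has a home of its own, whose degree is the \emph{degree of~$P$}. The remaining nodes are \emph{inessential}. The degree of $P$ is at least $\delta(P)$, the least number of separations in $P$, nested or not, needed to cut off all the other profiles in $\cP$.

Elbracht, Kneip and Teegen~\cite{EKT} derived tree-of-tangles theorems from tangle-tree duality and obtained degree bounds in this way. For the profiles of one structurally submodular separation system they attain $\delta(P)$, with no claim of efficiency \cite[Theorem~4.1]{EKT}. For the set of all profiles of one order they find an efficient tree in which $P$ has degree $\delta_e(P)$, a parameter which is at least $\delta(P)$ and is not shown there to be optimal. The inessential nodes of that tree have degree at most $\max\{3,\max_P\delta_e(P)\}$ \cite[Theorem~6.3]{EKT}. For profiles of mixed orders they need a distributive universe and a stronger form of robustness, and give no degree bound \cite[Theorem~7.8]{EKT}.

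Our main result is that efficiency and optimal degrees can be had together whenever efficiency can be had at all.

\begin{THM}\label{thm:main}
Let $\cP$ be a set of profiles of arbitrary orders in a submodular universe, and suppose that some nested set distinguishes $\cP$ efficiently. Then $\cP$ has an efficient tree of tangles in which
\begin{enumerate}[\upshape(i)]
\item every $P\in\cP$ has the least degree that it has in any tree of tangles for $\cP$, efficient or not;
\item every inessential node has degree $3$.
\end{enumerate}
If the profiles in $\cP$ are all robust, or all have the same order, then the degree of each $P\in\cP$ is exactly $\delta(P)$.
\end{THM}

By Theorem~\ref{thm:tot} this applies to every set of pairwise distinguishable robust profiles, whether or not the universe is distributive. The proof also shows that $\delta_e(P)=\delta(P)$.

Assertion (ii) is easy to arrange if separations of any order may be used. In the two most important cases we obtain it without such freedom. The first is the setting of \cite[Theorem~6.3]{EKT}.

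\begin{THM}\label{thm:one}
If $\cP$ is the set of all $k$-profiles in a submodular universe, then the tree in Theorem~\ref{thm:main} can be chosen so that all its separations have order less than~$k$.
\end{THM}

The second concerns tangles. Here one tree serves all orders at once.

\begin{THM}\label{thm:all}
Consider the tangles of a graph, or the abstract tangles in a distributive submodular universe. Let $K\in\mathbb N\cup\{\infty\}$, and let $\cP$ consist of the maximal ones among those of order at most $K$. Then the tree in Theorem~\ref{thm:main} can be chosen so that each of its separations is oriented by a member of $\cP$ and the following holds for every $k$. Contracting all edges of order at least $k$ gives an efficient tree of tangles for the truncations of the members of $\cP$ to order at most $k$, in which every inessential node has degree~$3$.
\end{THM}

The obvious further strengthenings are false. The trees cannot be made canonical. In the contracted trees of Theorem~\ref{thm:all}, the degree of a truncated tangle $Z$ cannot be bounded by any function of $\delta(Z)$. Finally, Theorem~\ref{thm:all} fails for robust profiles in place of tangles, even in distributive universes.

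Unlike \cite{EKT}, we take Theorem~\ref{thm:tot} as given and refine the tree it provides. Refinements of trees of tangles were studied by Erde~\cite{Erde} and Albrechtsen~\cite{Alb1,Alb2}, who work with tangles of one fixed order or separation system. They make the inessential parts too small to hold a tangle, and \cite{Alb2} also minimises the size of the essential parts. Our passage from Theorem~\ref{thm:main} to Theorem~\ref{thm:one} is a variant of their argument for inessential parts. In another direction, von Bergen and Diestel~\cite{BD} obtain both trees of tangles and tangle-tree duality from their tangle structure trees.

Section~\ref{sec:defs} collects terminology and basic lemmas. Section~\ref{sec:groups} describes how to refine a tree at the home of a profile. Theorems \ref{thm:main}, \ref{thm:one} and~\ref{thm:all} are proved in Sections \ref{sec:degrees}, \ref{sec:one} and~\ref{sec:all}, and the counterexamples are in Section~\ref{sec:examples}.

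\section{Terminology and background}\label{sec:defs}

\subsection{Universes and profiles\texorpdfstring{ (see \cite{ASS,DHL})}{}}

A \emph{submodular universe} is a finite lattice $U$ with an order-reversing involution $s\mapsto s^*$ and an \emph{order function} $|\cdot|\colon U\to\mathbb N_0$ such that
\[
|s^*|=|s|\qquad\text{and}\qquad |r\join s|+|r\meet s|\le|r|+|s|
\]
for all $r,s\in U$. The elements of $U$ are \emph{separations}. They are always oriented, and we write them without arrows. We put $S_k=\{s\in U:|s|<k\}$. A separation $s$ is \emph{small}, and $s^*$ is \emph{cosmall}, if $s\le s^*$. Two separations $r,s$ are \emph{nested} if $r$ or $r^*$ is comparable with~$s$; otherwise they \emph{cross}. A set of separations is a \emph{star} if $r\le s^*$ for any two distinct elements $r,s$ of it.

An \emph{orientation} of $S_k$ is a set $P\sub S_k$ with $s\in P\Leftrightarrow s^*\notin P$ for all $s\in S_k$. It is a \emph{profile of order $k$}, or \emph{$k$-profile}, if
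\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item $r\in P$ whenever $r\in S_k$ and $r\le s\in P$;
\item $r\join s\in P$ whenever $r,s\in P$ and $r\join s\in S_k$.
\end{enumerate}
These are precisely the regular $k$-profiles of \cite{DHL,EKT}. We say that $P$ \emph{orients} the separations in $S_k$. It is \emph{robust} if there are no $s\in P$ and $w\in U$ such that $s^*\meet w$ and $s^*\meet w^*$ both lie in $P$ and both have order less than $|s|$.

Following \cite{EKT}, $P$ \emph{weakly contains} $x\in U$ if $x\le s$ for some $s\in P$. We write $\dn P$ for the set of these $x$. By (P1), every element of $\dn P$ that $P$ orients lies in $P$, and $\dn P$ never contains both $x$ and $x^*$.

A separation $s$ \emph{distinguishes} two profiles if one contains $s$ and the other contains $s^*$. It does so \emph{efficiently} if no separation of smaller order distinguishes them. A set of separations distinguishes $\cP$ efficiently if it contains an efficient distinguisher for every two members of~$\cP$.

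\subsection{Trees of tangles and their degrees\texorpdfstring{ (see \cite{TreeSets,EKT})}{}}

By a \emph{$U$-tree} we mean a finite tree $T$ with a \emph{label} $\alpha(u,v)\in U$ on each directed edge, such that $\alpha(v,u)=\alpha(u,v)^*$ and such that $\alpha(u,v)\le\alpha(v,w)$ for every path $uvw$. Thus the labels are nested, and those of the edges entering a node $v$ form a star $\alpha(v)$. The \emph{order} of an edge is that of its labels. Conversely, if $N\sub U$ is nested, closed under~$^*$ and has no small element, then there is a $U$-tree whose directed edges are labelled bijectively by~$N$~\cite{TreeSets}.

A node $v$ is \emph{home} to a profile $P$ if $\alpha(v)\sub P$. In that case
\begin{equation}\label{eq:home}
\text{the label of every edge directed towards $v$ lies in $\dn P$.}
\end{equation}

\begin{LEM}\label{lem:homes}
Let distinct nodes $v,w$ of a $U$-tree be home to profiles $P,Q$. The label of an edge distinguishes $P$ and $Q$ if and only if both orient it and the edge lies on the $v$--$w$ path. There is at least one such edge. In particular, no profile has two homes.
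\end{LEM}
\begin{proof}
The first assertion follows from \eqref{eq:home}. The first edge of the path is oriented by $P$ and the last by $Q$, so one of these two with least order is oriented by both.
\end{proof}

A \emph{tree of tangles} for $\cP$ is a $U$-tree in which every $P\in\cP$ has a home $v_P$, and these homes are distinct. They are the \emph{essential} nodes, and the degree of $v_P$ is the \emph{degree of $P$}. The tree is \emph{efficient} if its labels distinguish $\cP$ efficiently. (If all the profiles have order $k$ and all labels lie in $S_k$, then homes exist automatically, and this is the notion of degree used in~\cite{EKT}.)

Given $\cP$, a subset $D$ of a profile $P$ \emph{isolates} $P$ if for every $Q\in\cP\sm\{P\}$ there is an $x\in D$ with $x^*\in\dn Q$. Let $\delta(P)$ be the least size of such a set. For profiles of one order, isolating $P$ just means distinguishing it from all the others, so this agrees with the definition in~\cite{EKT}. By \eqref{eq:home}, if a node $v$ of a tree of tangles is home to $P$ and to no other member of $\cP$, then $\alpha(v)$ isolates $P$. Hence $v$ has degree at least $\delta(P)$.

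If $|\cP|=1$, then the tree with one node satisfies all our theorems. From now on we assume that $|\cP|\ge2$.

\subsection{Efficient distinguishers}

The following extension of (P2) lets us compare profiles of different orders without assuming distributivity.

\begin{LEM}\label{lem:join}
Let $P$ be a profile, $t\in P$ and $x\in\dn P$. If $P$ orients $x\join t$, then $x\join t\in P$.
\end{LEM}
\begin{proof}
Let $x\le w\in P$ and $z=x\join t$. By submodularity, $P$ orients $w\join z$ or $w\meet z$. In the first case $w\join z=w\join t$ lies in $P$ by (P2), so $z\in P$ by (P1). In the second case $w\meet z\in P$ by (P1), so $z=(w\meet z)\join t\in P$ by (P2).
\end{proof}

The next lemma is a mixed-order form of the fact, used in \cite{Erde,Alb1}, that intersecting with an efficient distinguisher does not increase orders.

\begin{LEM}\label{lem:eff}
Let $t\in P$ distinguish the profiles $P$ and $Q$ efficiently. Then $|x\join t|\ge|t|$ and $|x\meet t|\le|x|$ for every $x\in\dn P$.
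\end{LEM}
\begin{proof}
If $|x\join t|<|t|$, then $x\join t\in P$ by Lemma~\ref{lem:join}, while $(x\join t)^*\le t^*$ lies in $Q$. This contradicts efficiency. The second inequality follows by submodularity.
\end{proof}

We start all our constructions from a tree without inessential nodes, like those of Gomory and Hu~\cite{GH} and of Robertson and Seymour~\cite{GMX}.

\begin{LEM}\label{lem:skeleton}
If some nested set distinguishes $\cP$ efficiently, then $\cP$ has an efficient tree of tangles $T_0$ in which every node is essential and the label of every edge $v_Pv_Q$ distinguishes $P$ and $Q$ efficiently.
\end{LEM}
\begin{proof}
Let $N$ be minimal among the nested sets that are closed under $^*$ and distinguish $\cP$ efficiently. Every element of $N$ distinguishes two profiles, so by (P1) none is small. Let $T_0$ be a $U$-tree labelled bijectively by $N$.

Let $P\in\cP$. Contract the edges that $P$ does not orient, direct the others as $P$ does, and take a sink. It corresponds to a subtree $C$ of $T_0$, and by (P1) every edge with label in $P$ is directed towards $C$. Suppose that $C$ has an edge, with label $s$ say. By minimality, $s$ distinguishes some $Q,Q'\in\cP$ efficiently, and these differ from $P$. Pick $r\in N$ with $r\in P$ and $r^*\in Q$. Then $|r|<|s|$, so also $r^*\in Q'$. But $r\le s$ or $r\le s^*$, so $Q$ and $Q'$ orient $s$ in the same way, a contradiction. Hence $C$ is a single node, and it is home to $P$. These homes are distinct by \eqref{eq:home}, since $N$ distinguishes $\cP$.

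Suppose that a node $v$ is inessential, and let $e$ be an edge of largest order at $v$. By minimality there are two profiles in $\cP$ that are distinguished efficiently by the label of $e$ and of no other edge. The path between their homes contains $e$, and hence a second edge at $v$. This has no larger order, so by Lemma~\ref{lem:homes} its label distinguishes them efficiently too, a contradiction.

Finally, if $v_Pv_Q$ is an edge, then by Lemma~\ref{lem:homes} it is the only edge whose label distinguishes $P$ and $Q$. So this label does so efficiently.
\end{proof}

\section{Grouping the neighbours of a profile}\label{sec:groups}

Fix a tree $T_0$ as in Lemma~\ref{lem:skeleton}. We shall lower the degree of each node by collecting its edges into groups. This is done independently at each node, so let us also fix $P\in\cP$. The notation of this section stays in force until the end of Section~\ref{sec:all}.

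Let $t_i\in P$, for $i\in M$, be the labels of the edges entering $v_P$. Let $Q_i\in\cP$ be the profile at the other end of the $i$th edge. Thus $t_i^*\in Q_i$, the separation $t_i$ distinguishes $P$ and $Q_i$ efficiently, and $t_i\le t_j^*$ for $i\ne j$.

A separation $x$ has \emph{type} $J\sub M$ if $t_j\le x$ for all $j\in J$ and $t_i\le x^*$ for all $i\in M\sm J$. If $x$ and $y$ have types $J$ and $L$, then $x\join y$, $x\meet y$ and $x\meet y^*$ have types $J\cup L$, $J\cap L$ and $J\sm L$. Put
\[
\lambda(J)=\min\{\,|x| : x\in P\text{ has type }J\,\},
\]
where $\min\emptyset=\infty$. If $\lambda(J)$ is finite, choose $x_J$ to be $\le$-minimal among the separations attaining this minimum. Call $J$ \emph{tight} if $\lambda(J)$ is finite and $\lambda(L)\ge\lambda(J)$ for all $L\supseteq J$.

\begin{LEM}\label{lem:lambda}
Let $\lambda(J)$ and $\lambda(L)$ be finite.
\begin{enumerate}[\upshape(a)]
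\item We have $\lambda(J\sm L)\le\lambda(J)$ or $\lambda(L\sm J)\le\lambda(L)$. If $J\cap L=\emptyset$, then $x_J\le x_L^*$.
\item If $L$ is tight, then $\lambda(J\cap L)\le\lambda(J)$.
\item If $J\sub L$, then $x_J\le x_L$.
\item Every singleton $\{i\}$ is tight, and $x_{\{i\}}=t_i$.
\end{enumerate}
\end{LEM}
\begin{proof}
(a) By submodularity $|x_J\meet x_L^*|+|x_L\meet x_J^*|\le|x_J|+|x_L|$, so by symmetry we may assume that $|x_J\meet x_L^*|\le|x_J|$. Then $x_J\meet x_L^*$ lies in $P$ and has type $J\sm L$. If $J\cap L=\emptyset$, it equals $x_J$ by the minimality of $x_J$.

(b), (c) In both cases $\lambda(J\cup L)\ge\lambda(L)$. Hence $|x_J\join x_L|\ge|x_L|$, as otherwise this separation of type $J\cup L$ would lie in $P$ by (P2). So $x_J\meet x_L$ has order at most $|x_J|$, lies in $P$, and has type $J\cap L$. If $J\sub L$, it equals $x_J$ by minimality.

(d) The separation $t_i$ has type $\{i\}$. By Lemma~\ref{lem:eff}, every $x\in P$ with $x\ge t_i$ has order at least $|t_i|$.
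\end{proof}

For a tight set $I$ let
\[
\cJ_I=\{\,J\subsetneq I:\lambda(J)\le\lambda(I)\,\}.
\]
If $|I|\ge2$, then $\cJ_I$ contains all singletons from $I$, by Lemma~\ref{lem:lambda}(d). An uncrossing argument, like that for sets of separations in \cite{DEE,EKT}, turns covers into partitions.

\begin{LEM}\label{lem:partition}
Either let $I=M$ and $\cJ=\{J:\lambda(J)<\infty\}$, or let $I$ be tight and $\cJ=\cJ_I$. If $I$ is the union of $n$ members of $\cJ$, then it has a partition into at most $n$ tight members of~$\cJ$.
\end{LEM}
\begin{proof}
Choose $J_1,\dots,J_n\in\cJ$ with union $I$ so that $\sum\lambda(J_a)$ is minimum and, subject to this, $\sum|J_a|$ is minimum. If two of these sets meet, then by Lemma~\ref{lem:lambda}(a) we can replace one of them by its difference with the other, contrary to our choice. So they are disjoint.

Suppose that $L\supseteq J_a$ and $\lambda(L)<\lambda(J_a)$. Then $\lambda(L\cap I)\le\lambda(L)$, trivially in the first case and by Lemma~\ref{lem:lambda}(b) in the second. In the second case this gives $\lambda(L\cap I)<\lambda(I)$, so $L\cap I\ne I$. Thus $L\cap I\in\cJ$ in both cases, and it is a better choice than $J_a$. Hence all the $J_a$ are tight, and the non-empty ones form the partition.
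\end{proof}

A \emph{hierarchy} at $P$ is a set $\cL$ of non-empty subsets of $M$ which contains all singletons, on which $\lambda$ is finite, and in which any two sets are disjoint or comparable. The \emph{children} of $I\in\cL$ are its maximal proper subsets in $\cL$.

Given a hierarchy, we modify the tree at $v_P$ as follows. Add a node $v_I$ for every $I\in\cL$ with $|I|\ge2$, and write $v_{\{i\}}$ for the other end of the $i$th edge at $v_P$. Delete the edges at $v_P$. For each $J\in\cL$ add an edge with label $x_J$ from $v_J$ to $v_I$ if $J$ is a child of $I$, and from $v_J$ to $v_P$ if $J$ is maximal in $\cL$.

\begin{LEM}\label{lem:graft}
Given a hierarchy at every $P\in\cP$, these modifications turn $T_0$ into an efficient tree of tangles for $\cP$. The degree of $P$ is the number of maximal sets in its hierarchy, and the degree of a new node $v_I$ is one more than the number of children of $I$.
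\end{LEM}
\begin{proof}
As $x_{\{i\}}=t_i$, each old edge keeps its label and only has its end $v_P$ moved. So the modifications at different nodes do not interfere, and the labels still distinguish $\cP$ efficiently. The labels entering $v_P$ are the $x_J$ with $J$ maximal, and they lie in $P$. The labels entering a new node $v_I$ are $x_I^*$ and the $x_J$ for the children $J$ of $I$. By Lemma~\ref{lem:lambda}(a) and~(c), the result is a $U$-tree.
\end{proof}

\section{Optimal degrees}\label{sec:degrees}

Let $d(P)$ be the least number of sets $J$ with $\lambda(J)<\infty$ whose union is $M$. By Lemma~\ref{lem:partition} we can fix a partition of $M$ into $d(P)$ tight sets, which we call the \emph{blocks} at $P$. Lemma~\ref{lem:graft} will give $P$ degree $d(P)$. To prove Theorem~\ref{thm:main} we must show that no tree does better, although its labels may cross the $t_i$.

Say that $x\in U$ \emph{takes} $i\in M$ if $|z|\ge|t_i|$ for every $z$ with $x\meet t_i\le z\le t_i$. In the language of \cite{EKT}, which names a notion of Diestel and Oum~\cite{DO}, this says that $t_i$ is a splice for $x\meet t_i$. Let $J(x)$ be the set of all $i$ that $x$ takes; it contains every $i$ with $t_i\le x$. Say that $x$ \emph{avoids} $i$ if $|y\meet t_i^*|\le|y|$ for every $y\le x$. A separation may both take and avoid $i$.

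\begin{LEM}\label{lem:take}
Let $x\in U$ and $i\in M$.
\begin{enumerate}[\upshape(a)]
\item If $x$ takes $i$, then $|y\join t_i|\le|y|$ for every $y\ge x\meet t_i$. In particular, $x^*$ avoids $i$.
\item If $x\in\dn Q_i$, then $x$ avoids $i$.
\item If $x\in P$ and $x^*\in\dn Q_i$, then $x$ takes $i$.
\item If $x\in P$ takes every element of $J$ and avoids every element of $M\sm J$, then $\lambda(J)\le|x|$.
\end{enumerate}
\end{LEM}
\begin{proof}
For (a), note that $|y\meet t_i|\ge|t_i|$ and use submodularity. For (b), apply Lemma~\ref{lem:eff} to $t_i^*\in Q_i$.

(c) Pick $w\le x$ with $w^*\in Q_i$. As $w\in\dn P$, Lemma~\ref{lem:eff} gives $|w\meet t_i|\le|w|$. So $w^*\join t_i^*\in Q_i$ by (P2). If $x\meet t_i\le z\le t_i$ and $|z|<|t_i|$, then $z\in P$, while $z^*\le w^*\join t_i^*$ lies in $Q_i$. This contradicts the efficiency of $t_i$.

(d) Starting from $x$, form the meet with each $t_i^*$, $i\in M\sm J$, in turn. The order never increases, so the result $y$ lies in $P$. For $j\in J$ we have $y\ge x\meet t_j$, since $t_j\le t_i^*$ for all $i\ne j$. Now form the join with each $t_j$, $j\in J$, in turn. By (a) the order never increases, and by (P2) we remain in $P$. The final separation has type $J$.
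\end{proof}

\begin{LEM}\label{lem:pull}
Suppose that the profiles in $\cP$ are all robust or all have the same order. Then for every $x\in P$ there is a set $L\supseteq J(x)$ with $\lambda(L)\le|x|$.
\end{LEM}
\begin{proof}
We first show that for all $y\in P$ and $i\in M$, one of $y\join t_i$ and $y\meet t_i^*$ has order at most $|y|$, and hence lies in $P$. If $Q_i$ orients $y$, this follows from Lemma~\ref{lem:take}(a)--(c). So assume that $Q_i$ is robust and that both have larger order. By submodularity, $y\meet t_i$ and $y^*\meet t_i$ then have order less than $|t_i|$. They lie in $P$ by (P1), and so in $Q_i$ by the efficiency of $t_i$. As $t_i^*\in Q_i$, this contradicts robustness.

Now let $y$ be the join of $x$ and all $t_j$ with $j\in J(x)$. Repeated use of Lemma~\ref{lem:take}(a) and (P2) gives $|y|\le|x|$ and $y\in P$. For each $i\in M\sm J(x)$ in turn, replace $y$ by $y\join t_i$ or by $y\meet t_i^*$ without increasing its order. This step establishes $t_i\le y$ or $t_i\le y^*$, and it preserves each of the relations $t_j\le y$ and $t_j\le y^*$ for $j\ne i$. In the end $y\in P$ has a type $L\supseteq J(x)$.
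\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:graft} to the hierarchies consisting of the blocks and the singletons, and call the resulting tree $T_1$. In $T_1$ each $P\in\cP$ has degree $d(P)$, and each inessential node has degree at least $3$. Suppose that an inessential node $v$ has degree at least~$4$. Move two of the edges entering it, with labels $r$ and $s$ say, to a new node $w$, and add an edge from $w$ to $v$ with label $r\join s$. This is again a $U$-tree. Repeating this step gives (ii).

For (i), consider any tree of tangles for $\cP$. For an edge entering the home of $P$, with label $x$ say, let $J$ be the set of all $i\in M$ for which this edge lies on the path between the homes of $Q_i$ and $P$. By \eqref{eq:home} we have $x^*\in\dn Q_i$ for $i\in J$ and $x\in\dn Q_i$ for $i\in M\sm J$. So $\lambda(J)\le|x|$ by Lemma~\ref{lem:take}(b)--(d). The sets $J$ obtained in this way cover $M$. Hence the degree of $P$ in this tree is at least $d(P)$.

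Finally, assume that the profiles are all robust or all of the same order, and let $D\sub P$ isolate $P$. By Lemma~\ref{lem:take}(c) the sets $J(x)$ with $x\in D$ cover $M$, so $d(P)\le|D|$ by Lemma~\ref{lem:pull}. Thus $d(P)\le\delta(P)$. The converse holds because $d(P)$ is the degree of $P$ in~$T_1$.
\end{proof}

In \cite{EKT}, $\delta_e(P)$ is the least size of a star $\sigma\sub P$ which isolates $P$ and satisfies $|z|\ge|x|$ whenever $x\in\sigma$ and $x\le z\in P$.

\begin{COR}
If the profiles in $\cP$ are pairwise distinguishable, and are all robust or all of the same order, then $\delta_e(P)=\delta(P)$ for every $P\in\cP$.
\end{COR}
\begin{proof}
The star at $v_P$ in $T_1$ isolates $P$ and has size $\delta(P)$. Let $I$ be a block and $x_I\le z\in P$. Then $I\sub J(z)$, so Lemma~\ref{lem:pull} gives an $L\supseteq I$ with $|z|\ge\lambda(L)\ge\lambda(I)=|x_I|$.
\end{proof}

\section{Profiles of one order}\label{sec:one}

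To prove Theorem~\ref{thm:one} we have to split the inessential nodes of $T_1$ within $S_k$. Like Erde~\cite{Erde} and Albrechtsen~\cite{Alb1}, we apply tangle-tree duality locally. Its classical form is enough.

\begin{THM}[{\cite[Section 3]{GMX}, see also \cite{GGRW}}]\label{thm:bw}
Let $E$ be a finite set with $|E|\ge3$. Let $\mu\colon2^E\to\mathbb N_0$ be submodular, with $\mu(J)=\mu(E\sm J)$ for all $J\sub E$ and $\mu(\{e\})<k$ for all $e\in E$. Then there is one of the following:
\begin{itemize}
\item a tree with leaf set $E$ and all other nodes of degree $3$, each edge of which splits $E$ into two sets of $\mu$-value less than $k$;
\item a set $\cT\sub 2^E$ which contains all singletons, contains $J$ or $E\sm J$ whenever $\mu(J)<k$, and has no three members, distinct or not, with union $E$.
\end{itemize}
\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $I$ be a block at $P$ with $|I|\ge2$. Take a new index $0$, and put $E=I\cup\{0\}$, $t_0=x_I^*$ and $Q_0=P$. Then the $t_e$ with $e\in E$ form the star at $v_I$ in $T_1$, and $t_e^*\in Q_e$. For $J\sub E$ let
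\[
\mu(J)=\min\{\,|x| : x\in U,\ t_e\le x\text{ for }e\in J,\ t_e\le x^*\text{ for }e\in E\sm J\,\}.
\]
The join of the $t_e$ with $e\in J$ is a candidate for $x$, so $\mu$ is finite and $\mu(\{e\})<k$. Taking inverses, joins and meets of minimisers shows that $\mu$ is symmetric and submodular.

Suppose that Theorem~\ref{thm:bw} returns a set $\cT$. For $x\in S_k$ let $E(x)=\{e\in E:x^*\in Q_e\}$, so that $E(x^*)=E\sm E(x)$. We claim that $\mu(E(x))\le|x|$. By symmetry assume that $x\in P$. Then $E(x)=J\cap I$ for $J=\{i\in M:x^*\in Q_i\}$. Lemmas \ref{lem:lambda}(b) and~\ref{lem:take} give $\lambda(J\cap I)\le\lambda(J)\le|x|$. As $x_{J\cap I}\le x_I$, the separation $x_{J\cap I}$ is a candidate for $\mu(J\cap I)$, and the claim follows.

Hence $R=\{x\in S_k:E(x)\in\cT\}$ is an orientation of $S_k$. For any $x,y,z\in R$ there is an $e\in E$ outside $E(x)\cup E(y)\cup E(z)$, and then $x,y,z\in Q_e$. A violation of (P1) or (P2) involves at most three elements of $R$, so $R$ is a $k$-profile, and thus $R\in\cP$. But $E(t_e)=\{e\}$ for all $e\in E$, so the inessential node $v_I$ of $T_1$ is home to $R$. This contradicts Lemma~\ref{lem:homes}.

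So Theorem~\ref{thm:bw} returns a tree. For each of its edges take the set $J\sub I$ of the leaves that it separates from the leaf $0$. A separation attaining $\mu(J)<k$ lies below $x_I$, so it lies in $P$ and has type $J$. Thus $\lambda(J)$ is finite. These sets, taken over all blocks and together with the singletons, form a hierarchy at $P$. Its maximal sets are the blocks, and each of its sets other than a singleton has exactly two children. Lemma~\ref{lem:graft} now gives the desired tree.
\end{proof}

\section{Tangles of mixed orders}\label{sec:all}

The last proof does not extend to mixed orders, since the $Q_e$ need no longer orient the separations involved. Instead we split the blocks one step at a time. Whenever a set cannot be split in two, we shall find a new tangle by reversing some of the separations in $P$.

To treat graphs and abstract universes together, suppose that some triples of separations in $U$ are called \emph{covering}. We require that this does not depend on the order of their entries, and that the following hold for all $x,y,z,t\in U$.
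\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item If $(x,y,z)$ is covering and $x\le t$, then $(t,y,z)$ is covering.
\item The triples $(x,y,(x\join y)^*)$ and $(x,\,x^*\meet y,\,x^*\meet y^*)$ are covering.
\item If $(x,y,z)$ is covering and $t\le z^*$, then $(x\meet t,\,y\meet t,\,t^*)$ is covering.
\end{enumerate}
A \emph{tangle of order $k$} is an orientation of $S_k$ that contains no covering triple. By (C1) and (C2) every tangle $Q$ is a robust profile, and even $\dn Q$ contains no covering triple.

In a graph $G$, where $(A,B)\le(C,D)$ means $A\sub C$ and $B\supseteq D$, call three separations $(A_i,B_i)$ covering if $G[A_1]\cup G[A_2]\cup G[A_3]=G$. This gives the tangles of \cite{GMX}. Conditions (C1) and (C2) are immediate. For (C3) let $t=(A,B)$. The first side of $z$ is contained in $B$, so a vertex or edge outside $G[B]$ lies in $G[A]$ and in the first side of $x$ or of $y$.

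In a distributive universe, call $(x,y,z)$ covering if $x\join y\join z$ is cosmall. This gives the \emph{abstract tangles} of \cite{DEW}. Condition (C1) and the first part of (C2) are immediate. The join $f$ of the second triple in (C2) satisfies $f^*=(x^*\meet x)\join(x^*\meet y\meet y^*)\le f$. The join $f$ of the new triple in (C3) satisfies $f^*=(t\meet t^*)\join(t\meet x^*\meet y^*)$. Here
\[
t\meet x^*\meet y^*\le(x\join y\join z)^*\le x\join y\join z\le x\join y\join t^*,
\]
and so $f^*\le t\meet(x\join y\join t^*)\le f$.

We prove the following theorem, which applies to any set of distinguishable tangles. Every node of degree greater than $3$ is accounted for by a tangle that needs this degree.

\begin{THM}\label{thm:tangles}
Every set $\cP$ of pairwise distinguishable tangles has an efficient tree of tangles, each label of which is oriented by a member of $\cP$, such that
\begin{enumerate}[\upshape(i)]
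\item every $P\in\cP$ has degree $\delta(P)$;
\item every inessential node has degree $3$, or else is home to a tangle $R$ and has degree $\delta(R)$, where the order of $R$ is at most that of some member of $\cP$;
\item for every edge $e$ at an inessential node $v$ there is a path from $v$ to an essential node whose edges all have at least the order of $e$.
\end{enumerate}
\end{THM}

Let $\cP$ be such a set. By Theorem~\ref{thm:tot} we may use the notation and results of Sections \ref{sec:groups} and~\ref{sec:degrees}.

\begin{LEM}\label{lem:flip}
Let $I$ be tight with $|I|\ge2$, and let $J_1,\dots,J_n$ be a partition of $I$ into as few tight members of $\cJ_I$ as possible. If $n\ge3$, then there is a tangle $R$ of order $\lambda(I)+1$ which contains $x_I^*,x_{J_1},\dots,x_{J_n}$ and satisfies $\delta(R)\ge n+1$.
\end{LEM}
\begin{proof}
Put $\ell=\lambda(I)$. By Lemma~\ref{lem:partition}, $I$ is not the union of fewer than $n$ members of $\cJ_I$.

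If $x\in U$ does not take $i$, then $x\meet t_i\le z\le t_i$ for some $z$ with $|z|<|t_i|$. This $z$ lies in $P$, and so in $Q_i$ by efficiency. Hence
\begin{equation}\label{eq:nottake}
x\meet t_i\in\dn Q_i\quad\text{whenever $x$ does not take $i$.}
\end{equation}
On the other hand $t_i^*\in Q_i$, so (C2) shows that for every $x\in U$
\begin{equation}\label{eq:notboth}
\text{$x\meet t_i$ and $x^*\meet t_i$ do not both lie in $\dn Q_i$.}
\end{equation}
Thus $x$ or $x^*$ takes $i$. By Lemma~\ref{lem:take}(a), $x$ therefore avoids every $i\notin J(x)$. Lemmas \ref{lem:lambda}(b) and~\ref{lem:take}(d) now give
\begin{equation}\label{eq:J}
\lambda(J(x)\cap I)\le\lambda(J(x))\le|x|\quad\text{for all }x\in P.
\end{equation}

Call $x$ \emph{full} if $x\in P$, $|x|\le\ell$ and $I\sub J(x)$. We claim that
\begin{equation}\label{eq:full}
\text{if $x$ is full and $i\in I$, then $x^*$ does not take $i$, and $(x\meet t_i)^*\in Q_i$.}
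\end{equation}
Indeed, if $x^*$ takes $i$, then $x$ avoids $i$. So $\lambda(J(x)\sm\{i\})\le\ell$ by Lemma~\ref{lem:take}(d), and $\lambda(I\sm\{i\})\le\ell$ by Lemma~\ref{lem:lambda}(b). But then $I\sm\{i\}$ and $\{i\}$ both lie in $\cJ_I$, contrary to $n\ge3$. Next, $|x\join t_i|\ge\ell$. Otherwise $x\join t_i$ would lie in $P$ and take every element of $I$, and \eqref{eq:J} would contradict the tightness of $I$. By submodularity $|x\meet t_i|\le|t_i|$, so $Q_i$ orients $x\meet t_i$. As $x^*\meet t_i\in\dn Q_i$ by \eqref{eq:nottake}, we get $(x\meet t_i)^*\in Q_i$ from \eqref{eq:notboth}. This proves \eqref{eq:full}.

Let $R$ be the orientation of $S_{\ell+1}$ obtained from $P\cap S_{\ell+1}$ by replacing every full separation by its inverse. For $x\in R$, statements \eqref{eq:J} and \eqref{eq:full} give
\begin{equation}\label{eq:R}
J(x)\cap I\in\cJ_I\ \text{ if }x\in P,\qquad J(x)\cap I=\emptyset\ \text{ if }x\notin P.
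\end{equation}
Suppose that $R$ contains a covering triple $(x,y,z)$. As $P$ is a tangle, we may assume that $z^*$ is full. By \eqref{eq:R} and $n\ge3$, some $i\in I$ is taken by neither $x$ nor $y$. Put $t=z^*\meet t_i$. Then $x\meet t$ and $y\meet t$ lie in $\dn Q_i$ by \eqref{eq:nottake}, and $t^*\in Q_i$ by \eqref{eq:full}. By (C3) these three form a covering triple in $\dn Q_i$, which is impossible. So $R$ is a tangle.

The separation $x_I$ is full, so $x_I^*\in R$. Each $x_{J_a}^*$ takes the elements of $I\sm J_a$, so by \eqref{eq:full} $x_{J_a}$ is not full, and it lies in $R$.

Finally, let $D\sub R$ isolate $R$. As $P\ne R$, the set $D$ has an element whose inverse lies in $\dn P$, and this element is not in $P$. For $i\in I$ we have $t_i\in R$, so $Q_i\ne R$, and some $x\in D$ satisfies $x^*\in\dn Q_i$. By \eqref{eq:nottake} and \eqref{eq:notboth}, this $x$ takes $i$. So the sets $J(x)\cap I$ with $x\in D$ cover $I$, and \eqref{eq:R} gives $|D\cap P|\ge n$. Hence $|D|\ge n+1$.
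\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tangles}]
Build a hierarchy at each $P\in\cP$ from the top. Its maximal sets are the blocks. The children of a tight set $I$ with $|I|\ge2$ are sets $J_1,\dots,J_n$ as in Lemma~\ref{lem:flip}; note that $n\ge2$. Apply Lemma~\ref{lem:graft}. Every label $x_J$ lies in the corresponding $P$, and $P$ has degree $d(P)=\delta(P)$.

The node $v_I$ has degree $n+1$. If $n\ge3$, it is home to the tangle $R$ from Lemma~\ref{lem:flip}, whose order is at most that of $P$. The star at $v_I$ isolates $R$, so $\delta(R)=n+1$. This proves (ii). For (iii), recall that $\lambda(J)\le\lambda(I)$ whenever $J$ is a child of $I$. So the edges at $v_I$ have order at most $\lambda(I)$, while those on the path from $v_I$ to $v_P$ have order at least $\lambda(I)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $T$ be the tree from Theorem~\ref{thm:tangles}. A tangle $R$ as in (ii) would have order at most $K$, and so be a subset of some member of $\cP$. By Lemma~\ref{lem:homes}, however, it is distinguishable from every member of $\cP$. So all inessential nodes of $T$ have degree $3$.

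Let $T'$ arise from $T$ by contracting all edges of order at least $k$. For $P\in\cP$, the node of $T'$ containing $v_P$ is home to $P\cap S_k$. This follows from \eqref{eq:home} if $P$ has order at least $k$; otherwise no edge at $v_P$ was contracted. If $P\cap S_k\ne Q\cap S_k$, then the efficient distinguishers of $P$ and $Q$ have order less than $k$. One of them labels an edge between $v_P$ and $v_Q$, and this edge survives in $T'$. So $T'$ is an efficient tree of tangles for $\{P\cap S_k:P\in\cP\}$. By (iii), every contracted subtree with an edge contains an essential node. Hence the inessential nodes of $T'$ are single inessential nodes of $T$, and have degree $3$.
\end{proof}

\section{Limits of the results}\label{sec:examples}

In the first two examples, $U$ is the lattice of vertex sets of an edge-weighted graph. The involution is complementation, and the order of $X$ is the weight of the edges leaving $X$. For each vertex $v$, the sets not containing $v$ form a maximal abstract tangle $P_v$.

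The nested set in \cite{DHL} is invariant under automorphisms, and each of its elements distinguishes two profiles efficiently. Neither property is compatible with optimal degrees.

\begin{EX}
Take $K_{1,n}$ with $n\ge3$ and unit weights, and let $\cP$ consist of the tangles $P_v\cap S_3$. The tangle at the centre has $\delta=\lceil n/2\rceil$, and any tree attaining this has a label consisting of two leaves. This label crosses one of its images under the automorphisms of the graph. It also has order $2$, whereas any two members of $\cP$ are distinguished by a separation of order $1$.
\end{EX}

Next we show that the contracted trees in Theorem~\ref{thm:all} cannot have optimal degrees too, not even approximately.

\begin{EX}
Take a path $v_1\dots v_n$ with edges of weight $n+1$, and attach a leaf $u_i$ to each $v_i$ by an edge of weight $1$. The tangle $Z=P_{v_1}\cap S_{n+1}$ consists of the subsets of $\{u_1,\dots,u_n\}$. It has a greatest element, so $\delta(Z)=1$ with respect to the truncations of the maximal tangles to $S_{n+1}$.

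Every efficient tree of tangles for the maximal tangles uses the cut at each edge $v_iv_{i+1}$, since no other cut distinguishes $P_{v_i}$ and $P_{v_{i+1}}$ efficiently. A member of $Z$ with at least two elements crosses one of these cuts, and so is not a label. Now contract the edges of order at least $n+1$. If the result is a tree of tangles for the truncations, then every $u_i$ lies in a label entering the home of $Z$. So $Z$ has degree at least $n$.
\end{EX}

Finally, Theorem~\ref{thm:all} does not extend to robust profiles.

\begin{EX}
Let $H$ be the prism with triangles $a_1a_2a_3$ and $b_1b_2b_3$ and edges $a_ib_i$, and put $A=\{a_1,a_2,a_3\}$. Give the edges $a_ia_j$ weight $1$, the edges $a_ib_i$ and $b_2b_3$ weight $2$, and the edges $b_1b_2$ and $b_1b_3$ weight $3$. Give the vertices of $H$ weight $9$. Subdividing every edge once yields a vertex-weighted graph $G$ on $V(H)\cup E(H)$.

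Let $U$ be the distributive universe of separations of $G$, the order of a separation being the weight of its separator. We write separations as maps $s\colon V(G)\to\{0,\frac12,1\}$ with no $0$ adjacent to a $1$. They are ordered pointwise, $s^*=1-s$, and the separator is $s^{-1}(\frac12)$. For $X\sub V(H)$ let $\langle X\rangle$ be $1$ on $X$ and on the edges of $H$ inside $X$, be $\frac12$ on the edges leaving $X$, and be $0$ elsewhere.

For $s\in S_9$ put $X(s)=s^{-1}(1)\cap V(H)$. Then $s$ is $0$ on the rest of $V(H)$, and $\frac12$ on all edges leaving $X(s)$. Up to complements, the vertex sets of $H$ whose cut has weight less than $9$ are as follows.
\[
\begin{array}{c|ccccc}
\text{set}&\emptyset&\{a_i\}&\{a_i,a_j\},\ A&\{b_i\},\ \{a_i,b_i\}\ \ (i=2,3)&\{b_1\},\ \{a_1,b_1\}\\\hline
\text{weight}&0&4&6&7&8
\end{array}
\]

Let $\cP$ consist of the maximal ones among the robust profiles of order at most $9$. It contains $P_i=\{s\in S_9:s(b_i)=0\}$ for $i=1,2,3$. As $P_i$ has the greatest element $\langle b_i\rangle^*$, we have $\delta(P_i)=1$. Put
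\[
P_0=P_1\cap S_7=\{s\in S_7:X(s)\sub A\},\qquad t=\langle A\rangle,\qquad Q=(P_0\sm\{t\})\cup\{t^*\}.
\]

We check that $Q$ is a robust $7$-profile. The only $s\in S_7$ with $X(s)=A$ is $t$, and every $s\in S_7$ with $s<t^*$ has $X(s)=\emptyset$. This gives (P1). For (P2) let $x,y\in P_0\sm\{t\}$. Each is $1$ on at most one edge $a_ia_j$, so $x\join y\ne t$. Moreover $x\join t^*$ is $\frac12$ on all three edges $a_ib_i$. If it lies in $S_7$, it is therefore $\frac12$ nowhere else, and as $X(x)\ne A$ it equals $t^*$. So (P2) holds. Since $P_1$ is robust, robustness of $Q$ can fail only if $t\meet w$ and $t\meet w^*$ both have order less than $6$ for some $w$. Each of the two is then non-zero on at most one $a_i$. So $w$ and $w^*$ both vanish on some $a_i$, which is impossible.

Thus $Q$ extends to a member of $\cP$, which only $t$ and $t^*$ distinguish efficiently from $P_1$. Suppose that $\cP$ has a tree as in Theorem~\ref{thm:main} with all labels in $S_9$. The homes of $P_1,P_2,P_3$ are leaves. Let $c$ be the node common to the three paths between them, and let $s_i$ be the label entering $c$ from the direction of $P_i$. By \eqref{eq:home} and the table, $X(s_i)$ is $\{b_i\}$ or $\{a_i,b_i\}$. Some edge has label $t$. It is directed towards all three leaves, and hence towards $c$. So $t\le s$ for some $s\in\alpha(c)$, and $s$ is none of the $s_i$. It follows that $c$ has degree at least $4$, and that $s_i\le t^*$. In particular $X(s_i)=\{b_i\}$, so $\langle b_i\rangle\le s_i$.

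Therefore $c$ is home to some $R\in\cP$. This has order $9$, since $|s_1|=8$, and it contains $t$ and all the $\langle b_i\rangle$. Put $r_i=\langle a_i,b_i\rangle$. As $r_i^*\join t=\langle b_i\rangle^*$, property (P2) forces $r_i\in R$. Let $w$ be $1$ on $a_2,b_2,a_2b_2,a_1a_2,b_1b_2$, be $0$ on $a_3,b_3,a_3b_3,a_1a_3,b_1b_3$, and be $\frac12$ elsewhere. Then $r_1^*\meet w=r_2$ and $r_1^*\meet w^*=r_3$, while $|r_2|=|r_3|=7<8=|r_1|$. This contradicts the robustness of $R$.
\end{EX}

\end{document}
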